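\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\toeq}{\mathrel{\overrightarrow{=}}}
\newcommand{\Ch}{\overset{C}{\simeq}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}

\begin{document}

\title{A short proof of the Hurewicz theorem for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grigor'yan, Lin, Muranov and Yau that
the first path homology group of a connected digraph is the abelianization of
its fundamental group. The proof starts from the definitions and writes down
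the inverse of the Hurewicz map. It needs neither a description of the
$\partial$-invariant $2$-paths nor a description of $C$-homotopy by local
moves.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{GLMY} Grigor'yan, Lin, Muranov and Yau defined the fundamental group
$\pi_1(G^*)$ of a based digraph by means of $C$-homotopy of loops. They
related it to the path homology of \cite{GLMY0} by proving that, for a
connected digraph,
\begin{equation}
\pi_1(G^*)/[\pi_1(G^*),\pi_1(G^*)]\cong H_1(G,\ZZ)  \label{main}
\end{equation}
(see \cite[Theorem 4.23]{GLMY}). The purpose of this paper is to give a
simpler proof of (\ref{main}).

The original proof rests on three earlier results of \cite{GLMY}: the
decomposition of $\partial$-invariant $2$-paths into double edges, triangles
and squares (Proposition 2.9), the homotopy invariance of homology (Theorem
3.3), and the description of $C$-homotopy by five local moves (Theorem 4.13).
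Surjectivity of the Hurewicz map is then obtained by splitting a cycle into
loops, and its kernel is found by removing the cells of a bounding $2$-path
one at a time.

A second approach grew out of the fundamental groupoid of Grigor'yan, Jimenez
and Muranov \cite{GJM}. Di, Ivanov, Mukoseev and Zhang \cite{DIMZ} expressed
this groupoid through the filtered nerve of the digraph. Kishimoto and Tong
\cite{KT} then proved a Hurewicz theorem for the pages of the magnitude-path
spectral sequence, which contains (\ref{main}) as a special case. To recover
(\ref{main}) in this way one again uses the local description of $C$-homotopy,
together with the results on the nerve and Asao's identification \cite{Asao}
of path homology inside the spectral sequence. For undirected graphs see
\cite{KMY}, and for an analogue in cubical homology see \cite{BCW}.

We use none of these results. The point of our proof is to define the inverse
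of the Hurewicz map on \emph{all} $1$-paths, including the non-allowed ones.
To a symbol $e_{ac}$ we assign the class of a route $a\rightarrow
b\rightarrow c$, and one explicit homotopy shows that the choice of $b$ does
not matter. The map so defined annihilates $\partial e_{abc}$ for each allowed
path $abc$ separately, so there is no need to know which combinations of such
paths are $\partial$-invariant. Nor do we need to know that any list of moves
generates $C$-homotopy.

The ingredients have the following sources. Inverting the Hurewicz map with
the help of chosen paths from the base point is the classical method, see
\cite[Ch.~IV, \S 3]{Bredon}. The formula (\ref{H}) for homology goes back to
\cite{GLMY0}; see also \cite{BLRW}. The small homotopies in Lemma \ref{Lhom}
are versions of those in the easy half of the proof of \cite[Theorem
4.13]{GLMY}. Pairs of vertices at distance two also serve as edges in the
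filtered nerve of \cite{DIMZ}. Our contribution is to combine these
ingredients so that the remaining steps of the earlier proofs become
unnecessary.

In Section \ref{S2} we recall path homology. In Section \ref{S3} we recall
$C$-homotopy and verify the few properties of it that we need, including the
group structure of $\pi_1$. In Section \ref{S4} we prove (\ref{main})
(Theorem \ref{Tmain}). Section \ref{S5} is not used in that proof. It
contains, for completeness, the usual prism argument for the other principal
result of \cite{GLMY}, the homotopy invariance of homology.

\section{Homology of digraphs}\label{S2}

\subsection{Digraphs and paths}

A \emph{digraph} $G=(V,E)$ consists of a set $V$ of vertices, which need not
be finite, and a set $E$ of ordered pairs of distinct vertices. We write
$a\rightarrow b$ if $(a,b)\in E$, and $a\toeq b$ if $a\rightarrow b$ or $a=b$.
A \emph{digraph map} is a map of vertices that preserves the relation $\toeq$.

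Let $\KK$ be a commutative ring with unity. For $p\geq0$ let $\cR_p$ be the
$\KK$-module generated by the symbols $e_{i_0\dots i_p}$, $i_k\in V$, subject
to the relations $e_{i_0\dots i_p}=0$ whenever two consecutive indices
coincide. Its elements are called \emph{$p$-paths}. Together with $\cR_{-1}=0$
and
\begin{equation*}
\partial e_{i_0\dots i_p}=\sum_{q=0}^{p}(-1)^q e_{i_0\dots\widehat{i_q}\dots i_p},
\end{equation*}
these modules form a chain complex. The submodule $\cA_p$ of \emph{allowed}
paths is spanned by the $e_{i_0\dots i_p}$ with $i_0\toeq i_1\toeq\dots\toeq
i_p$. (Using $\rightarrow$ in place of $\toeq$ gives the same submodule.)

\begin{definition}\rm
The \emph{path homology} $H_p(G,\KK)$ is the homology of the complex of
\emph{$\partial$-invariant} paths $\Omega_p=\{v\in\cA_p:\partial
v\in\cA_{p-1}\}$.
\end{definition}

\subsection{Boundaries of allowed paths}

The cycles of $\Omega_p$ form the module $Z_p=\{v\in\cA_p:\partial v=0\}$. If
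$u\in\cA_{p+1}$ and $\partial u\in Z_p$, then $u\in\Omega_{p+1}$ by
definition. Hence
\begin{equation}
H_p(G,\KK)=Z_p/(Z_p\cap\partial\cA_{p+1}).  \label{H}
\end{equation}
For $v,w\in\cR_1$ write $v\equiv w$ if $v-w\in\partial\cA_2$. By (\ref{H}),
two elements of $Z_1$ are homologous exactly when they are congruent in this
sense. Since $\partial e_{abc}=e_{bc}-e_{ac}+e_{ab}$, the congruence is
generated by the relations
\begin{equation}
e_{ab}+e_{bc}\equiv e_{ac}\qquad\text{for } a\toeq b\toeq c.  \label{rel}
\end{equation}
Here the path $e_{ac}$ need not be allowed.

\section{The fundamental group}\label{S3}

\subsection{Path-maps and $C$-homotopy}

A \emph{line digraph} $I_n$ has vertices $0,\dots,n$, and its edges are one
arrow, of either direction, between each pair of consecutive vertices. A
\emph{path-map} from $a$ to $b$ is a digraph map $\phi:I_n\rightarrow G$ with
$\phi(0)=a$ and $\phi(n)=b$. The digraph $G$ is \emph{connected} if such a
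path-map exists for all $a,b$. We denote by $\phi\vee\psi$ the concatenation
of path-maps, by $\hat\phi$ the path-map $i\mapsto\phi(n-i)$ on the mirror
image of $I_n$, and by $1_a$ the path-map $I_0\rightarrow G$ with value $a$.

For $a\toeq b$ let $s_{ab}$ be the path-map on the line digraph
$0\rightarrow1$ with values $a,b$. The path-maps $s_{ab}$ and $\hat s_{ab}$
will be called \emph{steps}. Every path-map with $n\geq1$ is a concatenation
of $n$ steps.

A \emph{shrinking} is a non-decreasing digraph map $h:I_n\rightarrow I_m$ with
$h(0)=0$ and $h(n)=m$. It collapses some edges of $I_n$ and maps the others
bijectively onto the edges of $I_m$, keeping their order and directions.

\begin{definition}\label{DC}\rm
Let $\phi:I_n\rightarrow G$ and $\psi:I_m\rightarrow G$ be two path-maps from
$a$ to $b$. A \emph{one-step $C$-homotopy} from $\phi$ to $\psi$ is a
shrinking $h:I_n\rightarrow I_m$ such that
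\begin{equation}
\phi(i)\toeq\psi(h(i))\ \text{ for all } i,\qquad\text{or}\qquad
\psi(h(i))\toeq\phi(i)\ \text{ for all } i.  \label{C}
\end{equation}
The equivalence relation on path-maps from $a$ to $b$ generated by one-step
$C$-homotopies is called \emph{$C$-homotopy} and is denoted by $\Ch$.

Let $G^*$ be a digraph with a base vertex $*$. A \emph{loop} is a path-map
from $*$ to $*$, and $\pi_1(G^*)$ is the set of $C$-homotopy classes $[\phi]$
of loops.
\end{definition}

Thus $\pi_1(G^*)$ is the set of components of the loop-digraph $LG^*$, as in
\cite[Section 4.2]{GLMY}. The conditions (\ref{C}) express the direct and
inverse one-step $C$-homotopies of that paper.

\subsection{Elementary homotopies}

\begin{lemma}\label{Lhom}
$(i)$ If $\phi\Ch\psi$, then $\alpha\vee\phi\vee\beta\Ch\alpha\vee\psi\vee\beta$
whenever these concatenations are defined.

$(ii)$ We have $s_{aa}\Ch1_a$, and $\phi\vee\hat\phi\Ch1_a$ for any path-map
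$\phi$ starting at $a$.

$(iii)$ If $a\toeq b\toeq c$ and $a\toeq b'\toeq c$, then $s_{ab}\vee
s_{bc}\Ch s_{ab'}\vee s_{b'c}$.
\end{lemma}

\begin{proof}
$(i)$ Extend a one-step $C$-homotopy by the identity on the domains of
$\alpha$ and $\beta$. At the new vertices (\ref{C}) holds with equality.

$(ii)$ Let $x\toeq y$. The path-maps $s_{xx}$, $\ s_{xy}\vee\hat s_{xy}$ and
$\hat s_{xy}\vee s_{xy}$ have the values $(x,x)$, $(x,y,x)$ and $(y,x,y)$. In
each case the shrinking onto $I_0$ satisfies (\ref{C}). By $(i)$ we can
therefore cancel the steps of $\phi\vee\hat\phi$ in pairs, starting from the
middle.

$(iii)$ Let $\theta$ be the path-map on
$0\rightarrow1\rightarrow2\rightarrow3$ with values $(a,a,b',c)$. The
shrinking with values $(0,0,1,2)$ is a one-step $C$-homotopy from $\theta$ to
$s_{ab'}\vee s_{b'c}$, since (\ref{C}) holds with equality. The shrinking with
values $(0,1,2,2)$ is a one-step $C$-homotopy from $\theta$ to $s_{ab}\vee
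s_{bc}$, since
\begin{equation*}
a\toeq a,\qquad a\toeq b,\qquad b'\toeq c,\qquad c\toeq c.
\end{equation*}
Hence the two path-maps are $C$-homotopic.
\end{proof}

By $(i)$ and $(ii)$, concatenation makes $\pi_1(G^*)$ a group, with unit
$[1_*]$ and with $[\phi]^{-1}=[\hat\phi]$. In $(iii)$ the vertices are allowed
to coincide, so this one statement covers squares, triangles ($b'=a$) and
double edges ($b'=c=a$).

\section{The isomorphism between $\pi_1^{\mathrm{ab}}$ and $H_1$}\label{S4}

In this section $\KK=\ZZ$. For a path-map $\phi:I_n\rightarrow G$ set
\begin{equation}
\chi(\phi)=\sum_{i\rightarrow j\text{ in }I_n}(j-i)\,e_{\phi(i)\phi(j)}\in\cA_1.
\label{chi}
\end{equation}
In other words, $\chi$ is additive under concatenation, $\chi(s_{ab})=e_{ab}$
and $\chi(\hat s_{ab})=-e_{ab}$. It follows that $\chi(\hat\phi)=-\chi(\phi)$
and $\partial\chi(\phi)=e_{\phi(n)}-e_{\phi(0)}$. In particular,
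$\chi(\phi)\in Z_1$ for every loop $\phi$.

\begin{theorem}\label{Tmain}
Let $G^*$ be a connected based digraph, and let
\begin{equation*}
\Pi=\pi_1(G^*)/[\pi_1(G^*),\pi_1(G^*)].
\end{equation*}
The rule $[\phi]\mapsto[\chi(\phi)]$ induces an isomorphism
$\chi_*:\Pi\rightarrow H_1(G,\ZZ)$.
\end{theorem}

\begin{proof}
\emph{Step 1. The map $\chi_*$ is well defined.} Let $h$ be a one-step
$C$-homotopy from $\phi:I_n\rightarrow G$ to $\psi$. The path-map $\psi\circ
h$ is obtained from $\psi$ by inserting constant steps, so $\chi(\psi\circ
h)=\chi(\psi)$. By (\ref{C}) we can denote the values of $\phi$ and $\psi\circ
h$, in one order or the other, by $a_i$ and $b_i$ so that $a_i\toeq b_i$ for
all $i$. For an arrow $i\rightarrow j$ of $I_n$, two applications of
(\ref{rel}) give
\begin{equation*}
e_{a_ia_j}+e_{a_jb_j}\equiv e_{a_ib_j}\equiv e_{a_ib_i}+e_{b_ib_j}.
\end{equation*}
Thus $e_{b_ib_j}-e_{a_ia_j}\equiv e_{a_jb_j}-e_{a_ib_i}$. Multiply this by
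$j-i$ and sum over all arrows of $I_n$. The left side becomes
$\pm(\chi(\psi)-\chi(\phi))$. The right side telescopes to
$e_{a_nb_n}-e_{a_0b_0}$, which is zero because $a_0=b_0$ and $a_n=b_n$. Hence
$\chi(\phi)\equiv\chi(\psi)$. By (\ref{H}) and the additivity of $\chi$ we
obtain a homomorphism $\pi_1(G^*)\rightarrow H_1(G,\ZZ)$, and it factors
through $\Pi$.

\smallskip
\emph{Step 2. A map in the opposite direction.} For every vertex $a$ choose a
path-map $\gamma_a$ from $*$ to $a$, with $\gamma_*=1_*$. For a path-map
$\phi$ from $a$ to $b$, let $\langle\phi\rangle$ be the image of the loop
$\gamma_a\vee\phi\vee\hat\gamma_b$ in the group $\Pi$, which we write
additively. By Lemma \ref{Lhom}$(i),(ii)$, the element $\langle\phi\rangle$
depends only on the $C$-homotopy class of $\phi$, and
\begin{equation}
\langle\phi\vee\psi\rangle=\langle\phi\rangle+\langle\psi\rangle,\qquad
\langle\hat\phi\rangle=-\langle\phi\rangle,\qquad
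\langle s_{aa}\rangle=\langle 1_a\rangle=0.  \label{br}
\end{equation}
For any two vertices $a,c$ put
\begin{equation*}
\Psi(e_{ac})=
\begin{cases}
\langle s_{ab}\rangle+\langle s_{bc}\rangle, & \text{if } a\toeq b\toeq c
\text{ for some vertex } b,\\
0, & \text{if there is no such vertex.}
\end{cases}
\end{equation*}
By Lemma \ref{Lhom}$(iii)$ this does not depend on the choice of $b$. If
$a\toeq c$, the choice $b=a$ gives
\begin{equation}
\Psi(e_{ac})=\langle s_{ac}\rangle.  \label{edge}
\end{equation}
In particular $\Psi(e_{aa})=0$, so $\Psi$ extends to a homomorphism
$\cR_1\rightarrow\Pi$. In view of (\ref{edge}), the definition of $\Psi$ now
reads
\begin{equation*}
\Psi(e_{ac})=\Psi(e_{ab})+\Psi(e_{bc})\qquad\text{for } a\toeq b\toeq c.
\end{equation*}
This means that $\Psi$ vanishes on $\partial\cA_2$, so it induces a
homomorphism $\Psi_*:H_1(G,\ZZ)\rightarrow\Pi$.

\smallskip
\emph{Step 3. The two maps are mutually inverse.} By (\ref{br}) and
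(\ref{edge}), the identity $\Psi(\chi(\phi))=\langle\phi\rangle$ holds for
steps, and hence for all path-maps. If $\phi$ is a loop, then
$\langle\phi\rangle$ is the image of $[\phi]$ in $\Pi$. Therefore
$\Psi_*\chi_*=\mathrm{id}$.

Define a homomorphism $T:\cR_0\rightarrow\cA_1$ by $Te_a=\chi(\gamma_a)$. For
an edge $a\rightarrow b$ we have by (\ref{edge})
\begin{equation*}
\chi_*\Psi(e_{ab})=[\chi(\gamma_a)+e_{ab}-\chi(\gamma_b)]=[e_{ab}-T\partial e_{ab}].
\end{equation*}
By linearity $\chi_*\Psi(z)=[z-T\partial z]$ for all $z\in\cA_1$. For $z\in
Z_1$ this equals $[z]$, so $\chi_*\Psi_*=\mathrm{id}$.
\end{proof}

\begin{remark}\rm
The same proof gives $H_1(G,\KK)\cong\Pi\otimes_{\ZZ}\KK$ for any commutative
ring $\KK$ with unity. One only replaces $\langle\phi\rangle$ by
$\langle\phi\rangle\otimes1$ and extends $\chi_*$, $\Psi$ and $T$ by
$\KK$-linearity.
\end{remark}

\section{Homotopy invariance of homology}\label{S5}

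Let $\KK$ be arbitrary again. A digraph map $f:G\rightarrow G'$ acts on paths
by $f_*e_{i_0\dots i_p}=e_{f(i_0)\dots f(i_p)}$. This action commutes with
$\partial$ and preserves allowed paths, so it passes to homology.
\emph{Homotopy} of digraph maps is the equivalence relation generated by the
pairs $f,g$ such that $f(x)\toeq g(x)$ for all vertices $x$ (see \cite[Section
3.1]{GLMY}).

The following is \cite[Theorem 3.3]{GLMY}. The operator in the proof is the
classical prism operator \cite[Theorem 2.10]{Hatcher}, which also underlies
the argument in \cite{GLMY}. Formula (\ref{H}) lets us apply it without
constructing $\partial$-invariant paths on a cylinder.

\begin{theorem}
Homotopic digraph maps $f,g:G\rightarrow G'$ induce the same homomorphism
$H_p(G,\KK)\rightarrow H_p(G',\KK)$. Consequently, maps that are inverse to
each other up to homotopy induce mutually inverse isomorphisms.
\end{theorem}

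\begin{proof}
We may assume that $f(x)\toeq g(x)$ for all $x$. For $v=e_{i_0\dots i_p}$
write $a_k=f(i_k)$, $b_k=g(i_k)$ and set
\begin{equation*}
Pv=\sum_{k=0}^{p}(-1)^k e_{a_0\dots a_kb_k\dots b_p}.
\end{equation*}
If two consecutive indices of $v$ coincide, then every term vanishes, so $P$
extends linearly to $\cR_p$. If $i_0\toeq\dots\toeq i_p$, then every term is
allowed, so $P$ maps $\cA_p(G)$ into $\cA_{p+1}(G')$.

Put $t_k=e_{a_0\dots a_{k-1}b_k\dots b_p}$ for $0\leq k\leq p+1$. In $\partial
Pv$, the deletions of $a_k$ and of $b_k$ from the $k$-th term contribute
$t_k-t_{k+1}$, and these contributions add up to $t_0-t_{p+1}=g_*v-f_*v$. The
deletion of $a_j$ with $j<k$ has the sign $(-1)^{j+k}$, and that of $b_j$ with
$j>k$ has the sign $(-1)^{j+k+1}$. The resulting paths are exactly the terms
of $P\partial v$, where they have the opposite signs. Hence $\partial
P+P\partial=g_*-f_*$. For $z\in Z_p(G)$ we obtain $g_*z-f_*z=\partial
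Pz\in\partial\cA_{p+1}(G')$, and the first claim follows from (\ref{H}). The
second claim follows from the first, since $(f'\circ f)_*=f'_*f_*$ for
composable maps.
\end{proof}

\end{document}
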